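\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,palatino}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathrm{C}}
\newcommand{\V}{\mathrm{V}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\KK}{\mathrm{KK}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\JS}{\mathcal{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\KT}{\underline{\mathrm{K}}\mathrm{T}_u}
\newcommand{\Ka}{\overline{\mathrm{K}}{}_1^{\mathrm{alg}}}
\newcommand{\ual}{\underline{\alpha}}
\newcommand{\id}{\mathrm{id}}
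\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Cu}{Cu}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\LAff}{LAff}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Her}{Her}

\begin{document}

\title{Recovering the total invariant from the Cuntz semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a unital, separable, nuclear C$^*$-algebra $D$ such that
the Cuntz semigroup of $D\otimes A$ functorially determines the total
invariant of $A$ (that is, $\K$-theory with coefficients, traces, and
Hausdorffized algebraic $\K_1$), for every unital, separable, exact,
stably finite $A$. On simple nuclear algebras the two functors are
equivalent. As a consequence, an ordinary Cuntz semigroup classifies,
up to approximate unitary equivalence, the unital embeddings of a
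nuclear algebra with the UCT into a simple, nuclear, finite,
$\JS$-stable algebra. The algebra $\CC(\T)$, which suffices for the
Elliott invariant, cannot take the place of $D$, and neither can any
other commutative algebra.
\end{abstract}

\maketitle

\section*{Introduction}

The Cuntz semigroup $\Cu(A)$ records how the positive elements of
$A\otimes\cK$ compare with one another. It carries the ideals and the
quasitraces of $A$ and, if $A$ is unital and stably finite, the group
$\K_0(A)$. In some situations it classifies not only algebras but also
maps. Robert \cite{Rob} proved this for domains that are inductive
limits of one-dimensional noncommutative CW complexes with trivial
$\K_1$, and codomains of stable rank one. Some such restriction is
needed, since $\Cu(A)$ does not in general see $\K_1(A)$.

The Elliott invariant of a unital algebra,
\[
\mathrm{Ell}(A)=((\K_0(A),\K_0(A)^+,[1_A]),\K_1(A),\mathrm T(A),r),
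\]
can nevertheless be extracted from a Cuntz semigroup. Brown, Perera and
Toms \cite{BPT} expressed $\Cu(A)$ through $\K_0$ and traces when $A$ is
simple, exact, finite and $\JS$-stable. Tikuisis \cite{Tik} showed that
$\Cu(\CC(\T,\cdot))$ is equivalent to $\mathrm{Ell}$ on simple, unital,
$\JS$-stable ASH algebras. Antoine, Dadarlat, Perera and Santiago
\cite{ADPS} extended this equivalence to all simple, unital, nuclear,
finite $\JS$-stable algebras. A different approach is to build
$\K$-theory into the definition of the semigroup, as in the unitary
Cuntz semigroup of Cantier \cite{Can} and the total Cuntz semigroup of
An and Liu \cite{AL}.

The Elliott invariant is too coarse to classify $^*$-homomorphisms. For
that purpose one must add $\K$-theory with coefficients \cite{DL} and
the Hausdorffized algebraic $\K_1$-group $\Ka$, which contains
determinants \cite{NT}. The result is the \emph{total invariant} $\KT$
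of Carri\'on, Gabe, Schafhauser, Tikuisis and White, who proved that it
classifies unital embeddings \cite{CGSTW} (see also \cite{GLN}). Our
purpose is to show that the equivalence of \cite{ADPS} holds for this
finer invariant, once $\CC(\T)$ is replaced by a suitable noncommutative
algebra.

Given a unital algebra $D$, write $\Cu_D(A)=\Cu(D\otimes A)$. By a
\emph{morphism} $\Cu_D(A)\to\Cu_D(B)$ we mean any map in the category Cu
that takes $[d\otimes1_A]$ to $[d\otimes1_B]$ for all
$d\in(D\otimes\cK)_+$. It is \emph{faithful} if it takes no non-zero
element to zero.

\begin{theorem*}
There is a unital, separable, nuclear C$^*$-algebra $D$ with the
following properties.
\begin{enumerate}[{\rm (i)}]
\item On the class of all unital, separable, exact, stably finite
C$^*$-algebras, there is a functor which recovers $\KT(A)$ from
$\Cu_D(A)$.
\item For simple nuclear algebras in this class, that functor is
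bijective on morphisms. Thus $\Cu_D$ and $\KT$ are naturally equivalent.
\item Let $A$ be unital, separable, nuclear and stably finite, with the
UCT. Let $B$ be simple, unital, separable, nuclear, finite and
$\JS$-stable. Every faithful morphism $\Cu_D(A)\to\Cu_D(B)$ is induced
by a unital embedding $A\to B$, which is unique up to approximate
unitary equivalence.
\end{enumerate}
No commutative algebra, and no simple unital nuclear algebra, has these
properties.
\end{theorem*}

The total invariant of a simple $\JS$-stable algebra contains its
Elliott invariant. Part (i) requires neither simplicity nor
$\JS$-stability. Part (ii) requires neither $\JS$-stability nor the UCT,
and it concerns all morphisms, whereas the equivalence in \cite{ADPS}
takes as morphisms those that come from Elliott invariants. Part (iii)
rests on the classification theorem of \cite{CGSTW}, which is also used
to construct $D$.

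The main point is that the Cuntz order can detect a determinant. We show
this in Section 2 for $E\otimes A$, where $E$ is an extension of
$\CC(\T)$ by $\cK\oplus\cK$ with index $(1,-1)$. In Section 3 we compute
$\Cu(E\otimes A)$ for simple $A$, starting from the computation of
$\Cu(\CC(\T,A))$ in \cite{ADPS}. Section 4 introduces coefficients and
constructs $D$, and Section 5 contains the proof of the theorem.

\section{Notation and Preliminaries}

All algebras are separable and tensor products are minimal. We write
$x\ll y$ for compact containment, and we often denote a
$^*$-homomorphism and the map it induces on $\Cu$ by the same letter.
The following facts are standard.
\begin{enumerate}[(a)]
\item If $x'\ll x\leq y$, there is $z$ with $x'+z\leq y\leq x+z$
\cite{RW}. In particular, a compact element below $y$ is a summand of
$y$.
\item A quotient map $\pi$ with kernel $I$ is surjective on $\Cu$, and
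$\pi(x)\leq\pi(y)$ if and only if $x\leq y+\infty_I$. Here $\infty_I$ is
the largest element of $\Cu(I)$ \cite{CRS}.
\item If $x'\ll x$ in $\Cu(\varinjlim B_k)$, then $x'\leq y\leq x$ for
some $y$ coming from some $\Cu(B_k)$ \cite{CEI}.
\item In a stably finite algebra, $[b]$ is compact if and only if $0$ is
not a limit point of the spectrum of $b$. The compact elements form the
Murray--von Neumann semigroup $\V$ \cite{BC}.
\end{enumerate}

Let $A$ be unital, exact and stably finite. We write $\Aff=\Aff\mathrm
T(A)$, and $\LAff$ for the lower semicontinuous affine functions
$\mathrm T(A)\to(-\infty,\infty]$. Each of these is an increasing limit
of functions in $\Aff$. The notation $f<g$ means strict inequality at
every point. An element $u\in\Cu(A)$ has a rank $\hat u\in\LAff$, given
by $\hat u(\tau)=d_\tau(u)$. Since quasitraces on $A$ are traces, a
unit-preserving Cu-morphism $\theta\colon\Cu(A)\to\Cu(B)$ between two
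such algebras induces a continuous affine map
$\mathrm T(B)\to\mathrm T(A)$ (see \cite{ERS}). The dual map $\gamma$
satisfies $\widehat{\theta u}=\gamma(\hat u)$.

If $A$ is $\JS$-stable, then $a\mapsto a\otimes1$ is approximately
unitarily equivalent to an isomorphism $A\to A\otimes\JS$ \cite{TW}. In
a unital $\JS$-stable algebra, full projections with the same
$\K_0$-class are equivalent, and every $\K_1$-class contains a unitary
of the algebra \cite{Jiang}.

If $A$ is simple, unital, exact, finite and $\JS$-stable, it has stable
rank one \cite{Ror}. The non-compact elements of $\Cu(A)$ are then
identified, through their ranks, with the strictly positive functions in
$\LAff$ \cite{BPT,ERS}. Inverting the compact elements yields an ordered
semigroup
\[
\Cu^\sim(A)=\K_0(A)\sqcup\LAff
\]
with positive cone $\Cu(A)$, in which $\hat u<\hat v$ implies $u\leq v$.

\begin{theorem}[{\cite[Theorems 3.7 and 3.8]{ADPS}}]\label{thm:adps}
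For such an algebra $A$, we have
\[
\Cu(\CC(\T,A))\cong\bigl(\{0\}\sqcup((\V(A)\setminus\{0\})\times\K_1(A))\bigr)
\sqcup\mathrm{Lsc}_{\mathrm{nc}}(\T,\Cu(A)).
\]
In particular, a compact element is determined by its $\K_0$-class, and
a non-compact element $[b]$ by the function $t\mapsto[b(t)]$.
\end{theorem}

We next recall the total invariant from \cite[Sections 2 and 3]{CGSTW}.
Let $I_n=\{f\in\CC([0,1],M_n)\mid f(0)\in\C1,\ f(1)=0\}$. The total
$\K$-theory $\underline\K(A)$ consists of $\K_i(A)$ and the groups
$\K_i(A;\Z/n)=\K_{1-i}(I_n\otimes A)$, with their Bockstein operations.
The operation $\nu\colon\K_0(A;\Z/n)\to\K_1(A)$ is induced by
$\ev_0\colon I_n\to\C$. The group $\Ka(A)$ is the quotient of
$\mathrm U_\infty(A)$ by the closure of its commutator subgroup. There
are natural maps
\[
\K_0(A)\xrightarrow{\ \rho\ }\Aff\xrightarrow{\ \Th\ }\Ka(A)
\xrightarrow{\ \cl\ }\K_1(A),
\]
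where $\Th$ takes $\tau\mapsto\tau(a)$ to $[e^{2\pi ia}]$. The kernel of
$\Th$ is $\overline{\rho(\K_0(A))}$, and $\cl$ is onto with kernel
$\Th(\Aff)$. If a piecewise smooth path from $u$ to $u'$ has de la
Harpe--Skandalis determinant $f\in\Aff$, then $[u']-[u]=\Th(f)$.
Finally, there are natural maps
$\zeta\colon\K_0(A;\Z/n)\to\Ka(A)$ with $\cl\circ\zeta=\nu$.

The invariant $\KT(A)$ consists of all these data and $[1_A]$. A
morphism is a triple $(\ual,\beta,\gamma)$, in which $\ual$ is a
unit-preserving morphism of total $\K$-theory, $\beta$ is a homomorphism
of the groups $\Ka$, and $\gamma$ is a unital positive map of the spaces
$\Aff$, commuting with $\rho$, $\Th$, $\cl$ and $\zeta$. It is
\emph{faithful} if the dual of $\gamma$ takes every trace to a faithful
trace.

\begin{theorem}[{\cite[Theorems B and 3.9]{CGSTW}}]\label{thm:class}
Let $A$ be unital and nuclear with the UCT, and let $B$ be simple,
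unital, nuclear, finite and $\JS$-stable. Then $\KT$ gives a bijection
from the approximate unitary equivalence classes of unital embeddings
$A\to B$ onto the faithful morphisms $\KT(A)\to\KT(B)$. Moreover, every
pair $(\ual,\gamma)$ as above with $\gamma\rho=\rho\alpha_0$ is part of a
morphism.
\end{theorem}

The last assertion is the one obtained in the proof of
\cite[Theorem 3.9]{CGSTW}: the relations with $\Th$ and $\zeta$ define
$\beta$ over the torsion subgroup of $\K_1(A)$, and it extends because
$\Th(\Aff)$ is divisible.

Call $\C$, $I_n$ and their suspensions the \emph{basic} algebras. Let
$\mathcal F$ be the class of nuclear algebras that are $\KK$-equivalent
to countable direct sums of basic ones. It is closed under suspensions
and tensor products. By \cite{DL}, a morphism
$\ual\colon\underline\K(A)\to\underline\K(B)$ is the same thing as a
family of maps $\K_0(F\otimes A)\to\K_0(F\otimes B)$, for $F$ basic,
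that is natural for $\KK$-classes. It extends to such a family for all
$F\in\mathcal F$, which we still denote by $\ual$. Also,
$\KK(F,B)=\mathrm{Hom}(\underline\K(F),\underline\K(B))$ for
$F\in\mathcal F$. Hence Theorem \ref{thm:class} realizes prescribed
$\KK$-classes when the domain lies in $\mathcal F$.

\section{Ranks and determinants in $\Cu(E\otimes A)$}

In this section $A$ and $B$ are unital, exact, stably finite and
$\JS$-stable. They need not be simple.

Let $\mathcal T$ be the Toeplitz algebra, with symbol map
$\mathrm{sym}$, and put
\[
E=\{(T_1,T_2)\in\mathcal T\oplus\mathcal T\mid
\mathrm{sym}(T_1)(z)=\mathrm{sym}(T_2)(\bar z)\text{ for all }z\in\T\}.
\]
This is the mirror quantum sphere of \cite{HMS}. Exchanging $T_1$ and
$T_2$ is an automorphism of $E$, which we call the \emph{flip}. Write
$R=E\otimes A\otimes\cK$, and $b=(b^{(1)},b^{(2)})$ for its elements.
The first symbol defines a surjection
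$\pi\colon R\to\CC(\T,A\otimes\cK)$ whose kernel $J$ is the sum of two
copies of $A\otimes\cK$. Thus $\Cu(J)=\Cu(A)^2$, and $u\in\Cu(J)$ has a
rank $\hat u\in\LAff^2$.

Let $\kappa\colon\K_0(\CC(\T,A))\to\K_1(A)$ be the exponential map of
the first Toeplitz extension. Together with evaluation at $1$, it
identifies $\K_0(\CC(\T,A))$ with $\K_0(A)\oplus\K_1(A)$. The flip
changes the sign of $\kappa$. The range of the index map into $\K_0(J)$
is $\{(k,-k)\mid k\in\K_0(A)\}$. We put
\[
\Gamma=\{(\rho(k),-\rho(k))\mid k\in\K_0(A)\}\subseteq\Aff^2.
\]

Let $\fp$ be the Pedersen ideal of $J$ (see \cite[Section 5.6]{Ped}).
The traces of $A$ give a trace $\Tr$ on $\fp$, which takes self-adjoint
elements into $\Aff^2$. Let $\cL$ be the set of positive contractions
$a\in R$ such that $\pi(a)$ is a projection. For $a\in\cL$, put
\[
a^\flat=\min(1,(3a-1)_+),\qquad a_n=\min(na,1).
\]
Then $a^\flat-(a^\flat)^2$ and $a_n^\flat-a^\flat$ belong to $\fp$. A
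\emph{link} from $a$ to $b$ is an element $v\in R$ such that
$v^*v-a^\flat$ and $vv^*-b^\flat$ belong to $\fp$. For such $v$, let
\[
\delta(v)=\Tr(b^\flat-vv^*)-\Tr(a^\flat-v^*v)\in\Aff^2,
\]
and let $\Delta(b,a)$ be the set of all these values.

\begin{lemma}\label{lem:links}
Let $a,b,c\in\cL$.
\begin{enumerate}[{\rm (i)}]
\item If $h,e\in R$ are positive contractions with $h-h^2,e-e^2\in\fp$,
$he=e$ and $\pi(h)=\pi(e)$, then $h-e\in\fp_+$.
\item Every partial isometry from $\pi(a)$ to $\pi(b)$ lifts to a
contraction $w$ with $b_2w=w=wa_2$. It also lifts to a link $v$ with
$v^*v=(w^*w)^\flat$ and $vv^*=(ww^*)^\flat$.
\item If $v$ is a link from $a$ to $b$ and $w$ is a link from $b$ to
$c$, then $wv$ is a link and $\delta(wv)=\delta(w)+\delta(v)$.
\item The value $\delta(v)$ depends only on $a$, $b$ and $\pi(v)$. If
$\pi(a)\sim\pi(b)$, then $\Delta(b,a)$ lies in one coset of $\Gamma$,
and it is the whole coset when $\pi(a)$ is full.
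\end{enumerate}
\end{lemma}

\begin{proof}
(i) The element $j=h-e\in J_+$ satisfies
$j-j^2=(h-h^2)+(e-e^2)\in\fp$. Now $j$ is the sum of a multiple of
$j-j^2$ and a function of $j$ that vanishes near $0$, so $j\in\fp$.

(ii) If $w_0$ is a contractive lift, take $w=(2b-1)_+w_0(2a-1)_+$. Put
$v=w\vartheta(w^*w)$, where $t\vartheta(t)^2=t^\flat$. This is a link by
(i).

(iii) Put $h=vv^*$ and $k=w^*w$, so that $h-k\in\fp$. Working modulo
$\fp$ shows that $wv$ is a link. We have
\[
\delta(wv)-\delta(w)-\delta(v)=\Tr(ww^*-whw^*)+\Tr(v^*kv-v^*v)+\Tr(h-k).
\]
The first term equals $\Tr(k-k^2)-\Tr((h-k)k)$, and the second equals
$\Tr(h^2-h)-\Tr((h-k)h)$. Since $\Tr(h^2-k^2)=\Tr((h-k)(h+k))$, the sum
is zero.

(iv) We claim that, for a link $v$ from $a$ to itself, $-\delta(v)$ is
the image under $\rho$ of the index of $\pi(v)$. Choose $a'\in\cL$ with
$\pi(a\oplus a')\sim1_n$. Add to $v$ the link $(a'^\flat)^{1/2}$, and
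conjugate by a link from $a\oplus a'$ to $1_n$ as in (ii). By (iii),
this reduces the claim to $a=1_n$ and $v\in M_n(E\otimes A)$. In that
case it is the Calder\'on--Fedosov formula: the index is represented by
a difference of idempotents over the unitization of $\fp$, whose trace
is
\[
\Tr((1-v^*v)^2)-\Tr((1-vv^*)^2)=\Tr(1-v^*v)-\Tr(1-vv^*).
\]
The claim and (iii) give the first two assertions. If $\pi(a)$ is full,
the unitaries of its corner represent all of $\K_1(\CC(\T,A))$, which
gives the last one.
\end{proof}

A finite subset of the Pedersen ideal of $A\otimes\cK$ lies in
$\Her(y^*y)$ for some $y\in1_n(A\otimes\cK)$. The polar part of $y$
carries this subalgebra into $M_n(A)$. In this way a unitary that
differs from $1$ by an element of the Pedersen ideal has a class in
$\Ka(A)$. Two choices of $y$ give unitaries joined by a path of
rotations with determinant zero, so the class is well defined. For
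self-adjoint $h\in R$ with $h-h^2\in\fp$, we may therefore set
\[
\epsilon(h)=[\exp(2\pi ih^{(1)})]\in\Ka(A).
\]

\begin{lemma}\label{lem:det}
If $f=(f_1,f_2)\in\Delta(b,a)$, then
$\epsilon(b^\flat)-\epsilon(a^\flat)=\Th(f_1)$.
\end{lemma}

\begin{proof}
For a link $v$, the polar part of $v$ carries $\exp(2\pi iv^*v)-1$ to
$\exp(2\pi ivv^*)-1$, whence $\epsilon(v^*v)=\epsilon(vv^*)$. It remains
to show that $\epsilon(h+c)-\epsilon(h)=\Th(\Tr(c)_1)$ for self-adjoint
$c\in\fp$. Put $h_t=h+tc$ and $u_t=\exp(2\pi ih_t)$. The elements
$h_t-h_t^2$, and hence the elements $u_t-1$, all lie in one hereditary
subalgebra contained in $\fp$. By Duhamel's formula,
\[
u_t'u_t^*=2\pi i\int_0^1e^{2\pi ish_t}\,c\,e^{-2\pi ish_t}\,ds,
\]
so the determinant of the path $(u_t)$ is $\Tr(c)$.
\end{proof}

We now attach a relative rank to Cuntz classes. For $f,g\in\LAff^2$,
write $f\precsim g$ if, for every $f'\in\Aff^2$ with $f'<f$, there is
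$\lambda\in\Gamma$ with $f'+\lambda<g$. This is a preorder, compatible
with addition. Let $\approx$ be the associated equivalence relation.
Adding the two coordinates shows that
\begin{equation}\label{eq:sum}
f\precsim g\quad\Longrightarrow\quad f_1+f_2\leq g_1+g_2 .
\end{equation}
If $f$ is continuous and $f\approx g$, then for each $\varepsilon>0$ we
have $f-\varepsilon+\lambda<g$ for some $\lambda\in\Gamma$, and
\eqref{eq:sum} forces $\|g-f-\lambda\|\leq\varepsilon$. Thus the
$\approx$-class of $f\in\Aff^2$ is $f+\overline\Gamma$.

For a compact element $\xi$ of $\Cu(\CC(\T,A))$, let
$S_\xi=\{x\in\Cu(R)\mid\pi(x)=\xi\}$. Each element of $S_\xi$ has a
representative in $\cL$. For $b\in\cL$ put
\[
r_n(b)=\Tr(b_n^\flat-b^\flat),\qquad r(b)=\sup_nr_n(b)\in\LAff^2.
\]
So $r(b)$ is the trace of the difference between the support projection
of $b$ and $b^\flat$. Fix $a\in\cL$ with $[\pi(a)]=\xi$. For
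$x=[b]\in S_\xi$, define $\rk_a(x)$ to be the $\approx$-class of
$\delta+r(b)$, where $\delta\in\Delta(b,a)$.

\begin{lemma}\label{lem:mono}
The class $\rk_a(x)$ depends only on $a$ and $x$. If $x\leq y$ in
$S_\xi$, then $\rk_a(x)\precsim\rk_a(y)$.
\end{lemma}

\begin{proof}
Let $b\precsim c$ be elements of $\cL$ lying over $\xi$, and fix $n$.
There are $v\in R$ and $m$ with $v^*v=b_n^\flat$ and $c_m^\flat v=v$.
Since $\CC(\T,A)$ is stably finite, $\pi(vv^*)=\pi(c)$. By Lemma
\ref{lem:links}(i), $c_m^\flat-vv^*\in\fp_+$. So $v$ is a link from $b$
to $c$, and $\delta(v)\geq r_n(b)-r(c)$. Every continuous function
strictly below $r(b)$ is strictly below some $r_n(b)$. Both assertions
now follow from Lemma \ref{lem:links}(iii) and (iv).
\end{proof}

It is immediate that $\rk_a(x+u)=\rk_a(x)+\hat u$ for $u\in\Cu(J)$, and
that $\rk_{a\oplus a'}(x+x')=\rk_a(x)+\rk_{a'}(x')$. Replacing $a$ by
$a'$ translates all ranks by an element of $\Delta(a,a')$. We call
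$x\in S_\xi$ \emph{tame} if its rank is continuous, that is, lies in
$\Aff^2$.

The next lemma uses $\JS$ to spread out spectral projections, in the
manner of \cite{Ror,ERS}.

\begin{lemma}\label{lem:split}
\begin{enumerate}[{\rm (i)}]
\item For each $c\in\cL$ there is a tame element $X(c)$ with
$\rk_cX(c)=0$ and $[(c-\frac23)_+]\leq X(c)\leq[(c-\frac13)_+]$.
\item Let $x=[a]$ and $y=[b]$ belong to $S_\xi$, and let
$\delta\in\Delta(b,a)$. There are a tame $z\in S_\xi$ and
$f,f'\in\Aff^2$ with $f'-f=\delta$, with the following property. Put
$g=f+r(a)$. For every $\varepsilon>0$ there are $u,u'\in\Cu(J)$ such
that
\[
z+u\leq x\leq z+u',\qquad \hat u=g,\qquad\hat u'\leq g+\varepsilon.
\]
The same holds for $y$, with $g'=f'+r(b)$ in place of $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify $\Cu(R)$ with $\Cu(R\otimes\JS)$, which respects ranks. Choose
$s\in\JS$ with spectrum $[\frac13,\frac23]$ and with uniform
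distribution under the trace \cite[Theorem 2.1]{Ror}. Put
$H=c\otimes1-1\otimes s$ and $X(c)=[H_+]$. Integrating over $s$ turns
both $1_{(0,\infty)}(H)$ and $1_{[0,\infty)}(H)$ into $c^\flat$. These
projections differ from $c^\flat\otimes1$ only over the spectral
subspace $\frac13\leq c\leq\frac23$, whose trace is bounded on
$\mathrm T(A)$. This gives (i).

For (ii), take a partial isometry whose links have value $\delta$, and
let $w$ be as in Lemma \ref{lem:links}(ii). Put $c=w^*w$ and
$z=X(w^*w)=X(ww^*)$, and let
\[
f=\Tr(a^\flat-(w^*w)^\flat),\qquad f'=\Tr(b^\flat-(ww^*)^\flat).
\]
Then $f'-f=\delta$. For $0\leq\eta<\frac1{12}$, choose a continuous
non-decreasing function $\psi_\eta$ that equals $1$ exactly on
$[\eta,\infty)$. We require that it vanish on $(-\infty,-\frac13]$ if
$\eta=0$, and on $(-\infty,0]$ if $\eta>0$. As $a_2$ acts as a unit on
$c$, the element $a_2\otimes1-\psi_\eta(H)$ is positive and lies in
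$J\otimes\JS$. Let $u_\eta$ be its class. Its support is that of
$a\otimes1$ minus $1_{[\eta,\infty)}(H)$. Integrating over $s$ again, we
find $\hat u_0=g$ and $\hat u_\eta\leq g+M\eta$ for a constant $M$.

Since $a_2\otimes1-\psi_0(H)$ is orthogonal to $H_+$, we have
$z+u_0\leq x$. For $\eta>0$ we have $\psi_\eta(H)\precsim H_+$, so
$x\leq z+u_\eta$. The argument for $y$ uses $ww^*$.
\end{proof}

In particular $x=[a]$ is the supremum of the tame elements $X(a_n)$,
which are compactly contained in $x$ and have $\rk_aX(a_n)=r_n(a)$.

\begin{proposition}\label{prop:tame}
\begin{enumerate}[{\rm (i)}]
\item An element $x\in S_\xi$ is tame if and only if, for every
$\varepsilon>0$, there are $x'\ll x$ and $u\in\Cu(J)$ with
$\hat u\leq\varepsilon$ and $x\leq x'+u$.
\item For tame $x\in S_\xi$, the element
\[
\det x=\epsilon(a^\flat)+\Th(f_1),\qquad f\in\rk_a(x),
\]
depends only on $x$. The map $\det$ is additive, its range is all of
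$\Ka(A)$, and $\cl(\det x)=\kappa(\xi)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Write $x=[a]$. If $r(a)$ is continuous, then $r_n(a)\to r(a)$
uniformly by Dini's theorem. Take $x'=[a_{2n}^\flat]$, and let $u$ be
the class of the part of $a$ with spectrum in $(0,\frac1{3n})$. Then
$x\leq x'+u$ and $\hat u\leq r(a)-r_n(a)$.

Conversely, the condition gives $x\leq X(a_n)+u$ for some $n$. By Lemma
\ref{lem:mono} and \eqref{eq:sum}, the two non-negative coordinates of
$r(a)-r_n(a)$ have sum at most $2\varepsilon$. Hence $r(a)$ is
continuous.

(ii) The choice of $f$ is irrelevant because $\Th$ vanishes on
$\overline{\rho(\K_0(A))}$, and the choice of $a$ is irrelevant by Lemma
\ref{lem:det}. Additivity and the formula for $\cl$ are clear. We have
$\det X(a)=\epsilon(a^\flat)$. As $a$ varies in $\cL$, these elements
represent every $\K_1$-class. As $a$ varies in $\cL\cap J$, they fill
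out $\Th(\Aff)$.
\end{proof}

Call a Cu-morphism $\Theta\colon\Cu(E\otimes A)\to\Cu(E\otimes B)$ an
\emph{$E$-morphism} if it satisfies the following conditions.
\begin{enumerate}[(1)]
\item It preserves the class of the unit, and takes $\Cu(I\otimes A)$
into $\Cu(I\otimes B)$ for every ideal $I$ of $E$.
\item It commutes with the maps induced by three endomorphisms of $E$:
the flip, $T\mapsto\ev_1\pi(T)\cdot1_E$, and
$T\mapsto\ev_1\pi(T)\cdot(e_{11},0)$.
\end{enumerate}
By the second endomorphism, $\Theta$ takes the \emph{constants}
$[1_E\otimes b]$ to constants. This defines a Cu-morphism
$\theta\colon\Cu(A)\to\Cu(B)$. By the other two, $\Theta$ acts as
$\theta\times\theta$ on $\Cu(J)$. By (1), it induces a map
$\bar\Theta\colon\Cu(\CC(\T,A))\to\Cu(\CC(\T,B))$, which acts as
$\theta$ in the fibre over each $t\in\T$.

The map $\theta$ induces $\gamma$ on $\Aff$. The restriction of
$\bar\Theta$ to compact elements induces $\alpha_0\oplus\alpha_1$ on
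$\K_0\oplus\K_1$, and $\gamma\rho=\rho\alpha_0$.

\begin{proposition}\label{prop:beta}
An $E$-morphism $\Theta$ takes tame elements to tame elements. There is
a unique homomorphism $\beta\colon\Ka(A)\to\Ka(B)$ with
$\beta(\det x)=\det\Theta x$ for all tame $x$, and it satisfies
$\beta\Th=\Th\gamma$ and $\cl\beta=\alpha_1\cl$. The maps $\alpha_*$,
$\beta$, $\gamma$ depend functorially on $\Theta$, and they are the
usual ones when $\Theta$ is induced by a unital $^*$-homomorphism.
\end{proposition}

\begin{proof}
The first assertion follows from Proposition \ref{prop:tame}(i). Suppose
that $x$ and $y$ are tame and $\det x=\det y$. We must show that
$\det\Theta x=\det\Theta y$. Since $\kappa(\pi x)=\kappa(\pi y)$, we can
add constant projections to $x$ and $y$ so that $\pi(x)=\pi(y)$. This
changes none of the four determinants.

Take $z$, $g$, $g'$ as in Lemma \ref{lem:split}(ii). The functions $g$
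and $g'$ are continuous. By Lemma \ref{lem:mono}, the inequalities
$z+u\leq x\leq z+u'$ show that $\rk x=\rk z+g$. Their images under
$\Theta$ show that $\rk\Theta x=\rk\Theta z+\gamma(g)$. The same applies
to $y$, and therefore
\[
\det y-\det x=\Th(g_1'-g_1),\qquad
\det\Theta y-\det\Theta x=\Th(\gamma(g_1'-g_1)).
\]
The first expression vanishes, so $g_1'-g_1\in\overline{\rho(\K_0(A))}$.
As $\gamma\rho=\rho\alpha_0$, the second one vanishes too.

Thus $\beta$ is well defined, and it is additive because $\det$ is. For
tame $u\in\Cu(J)$ we have $\det u=\Th(\hat u_1)$, which gives
$\beta\Th=\Th\gamma$. The remaining assertions follow from Proposition
\ref{prop:tame}(ii) and the naturality of $\det$.
\end{proof}

\section{The Cuntz semigroup of $E\otimes A$ for a simple algebra $A$}

We keep the notation and the standing assumptions of Section 2.

\begin{lemma}\label{lem:strict}
Suppose that $A$ is simple.
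\begin{enumerate}[{\rm (i)}]
\item If $z\in\Cu(R)$ and $\pi(z)\neq0$, then $\infty_J\leq z$.
\item Let $\xi\neq0$ and $x,y\in S_\xi$, with $x$ tame. If
$f\in\rk_a(x)$, $g\in\rk_a(y)$ and $f<g$, then $x\leq y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The ideal generated by $z$ has the form $I\otimes A\otimes\cK$, with
$I\not\subseteq\cK\oplus\cK$. Hence $[e\otimes1]\leq nz$ for some $n$
and some $e\in E_+$ with non-zero symbol. Both components of $e$ are
operators of infinite rank. So, if $z=[b]$, the class of $\Her(b)\cap J$
has infinite rank on all traces of both summands of $J$. It is therefore
$\infty_J$.

(ii) Write $x=[b]$ and $y=[c]$. As $\xi$ is full, $\Delta(c,b)$ is a
whole coset of $\Gamma$. The hypothesis then gives
$\delta\in\Delta(c,b)$ with $r(b)<\delta+r(c)$. By Lemma
\ref{lem:split}(ii), we have $x\leq z+u'$ and $z+u\leq y$ with
$\hat u'<\hat u$. Hence $u'\leq u$.
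\end{proof}

Say that $x\in S_\xi$ is \emph{soft} if, for each $x'\ll x$, there is
$u\in\Cu(J)$ with both coordinates non-zero and $x'+u\leq x$. Whether or
not $A$ is simple,
\begin{equation}\label{eq:soft}
\kappa(\xi)\neq0\quad\Longrightarrow\quad\text{every element of }S_\xi
\text{ is soft.}
\end{equation}
Indeed, let $x=[b]$ with $b\in\cL$. Then $\pi(b)$ lifts to a projection
in neither Toeplitz extension, so $0$ is a limit point of the spectra of
both $b^{(1)}$ and $b^{(2)}$. We may take for $u$ the part of $b$ with
spectrum in a small interval $(0,\varepsilon)$.

\begin{theorem}\label{thm:structure}
Suppose that $A$ is simple.
\begin{enumerate}[{\rm (i)}]
\item If $x,y\in\Cu(E\otimes A)$ and $\pi(x)\leq\pi(y)$, then $x\leq y$,
except possibly when $\pi(x)$ and $\pi(y)$ are equal and compact.
\item Let $\xi$ be a non-zero compact element, and let $a\in\cL$ lie
over $\xi$. If $\kappa(\xi)=0$, take $a$ to be a constant projection and
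put $W=\Cu^\sim(A)^2$. Otherwise put $W=\LAff^2$. There is a surjection
$\Phi_a\colon W\to S_\xi$, with $\rk_a\Phi_a(u)=\hat u$, such that
$\Phi_a(u)\leq\Phi_a(v)$ if and only if
\begin{equation}\label{eq:order}
\text{for each }u'\ll u\text{ there is }k\in\K_0(A)\text{ with }
u'+(k,-k)\leq v.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $x'\ll x$ and $y=[b]$. By lifting a suitable element of
$\Her(\pi(b))$ to $\Her(b)$, we find $y''\ll y'\leq y$ with
$\pi(x')\leq\pi(y'')$ and $\pi(y')\ll\pi(x)$. Choose $z$ with
$y''+z\leq y\leq y'+z$. If $\pi(z)=0$, then $\pi(y)\ll\pi(x)\leq\pi(y)$,
which is the excluded case. Otherwise Lemma \ref{lem:strict}(i) gives
$x'\leq y''+\infty_J\leq y''+z\leq y$.

(ii) We first consider soft elements. If $x$ is soft and
$\rk_a(x)\precsim\rk_a(y)$, then $x\leq y$. To see this, let $x'\ll x$
be tame, with rank $f'$, and choose $u$ as in the definition of
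softness. Then $f'<f'+\hat u\precsim\rk_a(y)$, so $x'\leq y$ by Lemma
\ref{lem:strict}(ii). The element $x$ is a supremum of such $x'$.

Every $f\in\LAff^2$ is the rank of a soft element. Indeed, by Lemma
\ref{lem:strict}(i), $\Her((a-\frac12)_+)$ contains a projection
$q\in J$ of class $(m,m)$, for any $m$. The rank of $X(a_2-q)$ is
$r_2(a)-(m,m)$, which is strictly below $f$ for large $m$. Now add the
element of $\Cu(J)$ with non-compact coordinates whose rank is the
difference.

If $\kappa(\xi)\neq0$, let $\Phi_a(f)$ be the unique soft element of
rank $f$. The assertion then follows from \eqref{eq:soft} and Lemma
\ref{lem:mono}.

Suppose that $\kappa(\xi)=0$. Choose projections
$a=P_0\geq P_1\geq\cdots$ such that each $P_m-P_{m+1}$ lies in $J$ and
has class $(1,1)$. Define
\[
\Phi_a(u)=[P_m]+(u+(m,m)),
\]
where $m$ is so large that $u+(m,m)\geq0$. This map preserves order,
suprema and $\ll$. Given $x\in S_\xi$, Lemma \ref{lem:strict}(ii) shows
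that $[P_m]\leq x$ for large $m$. A complement lies in $\Cu(J)$ by
finiteness, so $\Phi_a$ is onto. For large $m$, the full projections of
classes $[P_{2m}]+(m+k,m-k)$ and $[P_{2m}]+(m,m)$ agree in $\K_0$, and
so are equivalent. Hence $\Phi_a(u+(k,-k))=\Phi_a(u)$, and
\eqref{eq:order} implies $\Phi_a(u)\leq\Phi_a(v)$.

Conversely, let $\Phi_a(u)\leq\Phi_a(v)$ and $u'\ll u$. Call an index
$i$ \emph{rigid} if both $u_i$ and $v_i$ belong to $\K_0(A)$. If both
indices are rigid, then $\Phi_a(u)+[q]=\Phi_a(v)$ for a projection
$q\in J$. By exactness, $v-u-[q]$ has the form $(k,-k)$, as required.

Otherwise, enlarge $u'$ so that its rank is continuous and $u_i'=u_i$
whenever $u_i\in\K_0(A)$. We can choose $u''\ll u$, and then $v'\ll v$,
both with continuous rank, so that $\Phi_a(u'')\leq\Phi_a(v')$ and
\[
\hat u_i'+\varepsilon_i\leq\hat u_i''+(\hat v_i-\hat v_i')\qquad(i=1,2).
\]
Here $\varepsilon_i=0$ if $i$ is rigid, and $\varepsilon_i$ is a
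positive constant if it is not. By Lemma \ref{lem:mono},
$\hat u''\precsim\hat v'$. If neither index is rigid, this gives $k$
with $\hat u'+(\rho(k),-\rho(k))<\hat v$. If only the first is rigid,
\eqref{eq:sum} gives $\hat u_1'+\hat u_2'<\hat v_1+\hat v_2$, and
$k=v_1-u_1$ works. The remaining case is symmetric.
\end{proof}

Together with Theorem \ref{thm:adps} and the equality $S_0=\Cu(A)^2$,
this describes $\Cu(E\otimes A)$ completely. The description is natural
in $A$, whence:

\begin{corollary}\label{cor:iso}
If $A$ and $B$ are simple and a unital $^*$-homomorphism $A\to B$
induces isomorphisms on $\K_*$ and on traces, then it induces an
isomorphism $\Cu(E\otimes A)\to\Cu(E\otimes B)$.
\end{corollary}

In the next result only the codomain is assumed to be simple.

\begin{proposition}\label{prop:rigid}
Suppose that $B$ is simple. Let
$\Theta,\Theta'\colon\Cu(E\otimes A)\to\Cu(E\otimes B)$ be $E$-morphisms
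that induce the same $\alpha_*$, $\beta$ and $\gamma$. If the dual of
$\gamma$ takes traces to faithful traces, then $\Theta=\Theta'$.
\end{proposition}

\begin{proof}
The hypothesis implies that $\theta$ and $\bar\Theta$ take no non-zero
element to zero. It follows that they take non-compact elements to
non-compact elements. Indeed, if $\theta[b]$ is compact, then
$\theta[b]=\theta[(b-\varepsilon)_+]$ for some $\varepsilon>0$. By
finiteness, $\theta$ annihilates the part of $b$ with spectrum in
$(0,\varepsilon)$, so that part is zero. The same argument applies to
$\bar\Theta$.

Consequently $\theta$ is determined by $\alpha_0$ and $\gamma$, and
Theorem \ref{thm:adps} shows that $\bar\Theta=\bar\Theta'$. Thus
$\Theta x=\Theta'x$ if $\pi(x)=0$. By Theorem \ref{thm:structure}(i),
the same holds if $\pi(x)$ is not compact. There remain the elements
$x\in S_\xi$, with $\xi$ compact and non-zero.

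Suppose first that $\kappa(\xi)=0$. Then $\xi+m[1]$ is the class of a
constant projection $p$, for some $m$. Hence
$x+m[1]+(n,n)=[p]+u$ for some $n$ and some $u\in\Cu(J)$, and so
\[
\Theta x+m[1]+(n,n)=\Theta'x+m[1]+(n,n).
\]
Condition \eqref{eq:order} does not depend on $a$ and is invariant under
translation by $(n,n)$. Therefore $\Theta x=\Theta'x$.

Next, we claim that $\Theta x$ and $\Theta'x$ have the same rank for
every tame $x$. They have the same determinant, so their ranks differ,
modulo $\overline\Gamma$, by an element of the form $(0,g)$. If $x^\dagger$
is the image of $x$ under the flip, the ranks of $\Theta x^\dagger$ and
$\Theta'x^\dagger$ then differ by $(g,0)$. But $\kappa$ vanishes on
$\pi(x+x^\dagger)$, so $\Theta$ and $\Theta'$ agree on $x+x^\dagger$.
Hence $(g,g)\in\overline\Gamma$, and $g=0$.

Finally, let $\kappa(\xi)\neq0$ and $x\in S_\xi$. For tame $x'\ll x$,
\eqref{eq:soft} gives $u\in\Cu(J)$ with non-zero coordinates and
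$x'+u\leq x$. Both coordinates of $\Theta'u$ have strictly positive
rank. By the claim and Lemma \ref{lem:strict}(ii),
\[
\Theta x'\leq\Theta'x'+\Theta'u\leq\Theta'x.
\]
Thus $\Theta x\leq\Theta'x$, and equality holds by symmetry.
\end{proof}

\section{The invariant $\Cu_D(A)$}

We now add coefficients. Let $Q$ be the direct sum of countably
infinitely many copies of each cyclic group. By Elliott's range theorem
\cite{Ell}, there is a simple, unital, nuclear, $\JS$-stable algebra $C$
with the UCT and a unique trace, such that
\[
\K_0(C)=\Z\oplus Q,\qquad[1]=(1,0),\qquad\K_1(C)=Q,
\]
and the trace is the first coordinate on $\K_0(C)$. Up to
$\KK$-equivalence, $C=F_0\oplus M$. Here $F_0=\C$ corresponds to the
unit, and $M=\bigoplus_{i\geq1}F_i$ is a sum of basic algebras in which
each one occurs infinitely often. Note that the suspension $SC$ is
$\KK$-equivalent to $M$. Let $e_0$ be the projection onto $F_0$. Theorem
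\ref{thm:class} provides the following maps, since their classes are
compatible with traces.
\begin{enumerate}[(1)]
\item For $i\geq0$, $j\geq1$ and $y\in\KK(F_i,F_j)$, a
$^*$-homomorphism $\sigma_y\colon C\to C\otimes\cK$ with class $e_0+y$.
(Apply the theorem to the corner of a projection representing the image
of $[1]$.)
\item A unital map $\omega_0\colon C\to\JS$ with class $e_0$. For each
$n\geq2$, a unital map $\omega_n\colon C\to\JS$ with class $e_0+y_n$,
where $y_n$ is the projection onto one summand $I_n$ of $M$ followed by
$\ev_0$.
\item A unital map $\chi\colon\CC(\T)\otimes C\to C$ whose class is the
identity on $C$ and an equivalence of $SC$ with $M$.
\end{enumerate}
Fix also a unital embedding $j\colon\JS\to C$.

Put $D_0=E\otimes C$. Let $\Sigma$ be the countable set of
$^*$-homomorphisms $D_0\to D_0\otimes\cK$ consisting of the identity,
the three endomorphisms of $E$ from Section 2 tensored with $\id_C$, the
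maps $\id_E\otimes\sigma_y$ and $\id_E\otimes j\omega_n$, and
$1_E\otimes\chi(\pi\otimes\id_C)$.

From now on $A$ and $B$ are unital, exact and stably finite. The algebra
$C\otimes A$ is $\JS$-stable and has the same traces as $A$. It is
stably finite, as it embeds in the tensor product of $A$ with a UHF
algebra. So Sections 2 and 3 apply to it. A \emph{$\Sigma$-morphism} is
an $E$-morphism $\Cu(E\otimes(C\otimes A))\to\Cu(E\otimes(C\otimes B))$
that commutes with all maps induced by $\Sigma$.

\begin{proposition}\label{prop:total}
A $\Sigma$-morphism functorially induces a morphism
$\KT(A)\to\KT(B)$, which is $\KT(\varphi)$ if the $\Sigma$-morphism
comes from $\varphi\colon A\to B$. If $B$ is simple, each faithful
morphism $\KT(A)\to\KT(B)$ is induced by at most one $\Sigma$-morphism.
\end{proposition}

\begin{proof}
Let $\alpha_*'$, $\beta'$ and $\gamma$ be the maps given by Proposition
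\ref{prop:beta}. The map $\alpha_0'$ on
\[
\K_0(C\otimes A)=\bigoplus_{i\geq0}\K_0(F_i\otimes A)
\]
commutes with $e_0$ and with all the classes $y$ in (1). It is therefore
diagonal and natural for $\KK$-classes between basic algebras. In other
words, it is given by a morphism $\ual$ of total $\K$-theory. Both
$\alpha_1'$ and $\ual$, regarded as maps on
$\K_1(C\otimes A)=\K_0(SC\otimes A)$, are intertwined with $\alpha_0'$
by $\chi$. Since $\chi$ is injective on $\K_0(SC\otimes B)$, we get
$\alpha_1'=\ual$.

Identify $\KT(\JS\otimes A)$ with $\KT(A)$. On $\Ka$, the inclusion
$A\to C\otimes A$ induces a map $\iota$, and each $\omega_n$ induces a
left inverse of $\iota$. The map $\beta'$ commutes with
$\iota\omega_n$. Setting $\beta=\omega_0\beta'\iota$, we obtain
\begin{equation}\label{eq:beta}
\beta'\iota=\iota\beta,\qquad\omega_n\beta'=\beta\omega_n\quad
(n=0,2,3,\dots).
\end{equation}
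It follows that $\beta$ is functorial, and that $(\ual,\beta,\gamma)$
commutes with $\rho$, $\Th$ and $\cl$.

We check that it commutes with $\zeta$. Let
$\eta\in\K_0(C\otimes A;\Z/n)$. Since $\cl\circ\zeta=\nu$ and
$\alpha_1'=\ual$, the element $\beta'\zeta\eta-\zeta\ual\eta$ lies in
$\Th(\Aff)$. On this subgroup $\omega_n$ and $\omega_0$ agree. Applying
$\omega_n-\omega_0$, and using \eqref{eq:beta} and the naturality of
$\zeta$, we find
\[
\beta\zeta(y_n\eta)=\zeta\ual(y_n\eta).
\]
It remains to see that $y_n$ maps onto $\K_0(A;\Z/n)$. In the exact
sequence of the extension $0\to SM_n\to I_n\to\C\to0$, the map following
\[
\ev_0\colon\K_0(I_n\otimes A;\Z/n)\to\K_0(A;\Z/n)
\]
is multiplication by $n$. This is zero, because $\KK(I_n,I_n)=\Z/n$. So
$(\ual,\beta,\gamma)$ is a morphism.

For the last assertion, note that $\alpha_*'=\ual$, that
$\omega_0\beta'=\beta\omega_0$, and that $\cl\beta'=\ual\cl$. The pair
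$(\omega_0,\cl)$ is injective on $\Ka(C\otimes B)$, as $\iota\omega_0$
is the identity on $\Th(\Aff)$. Hence $\beta'$ is determined as well. A
faithful trace on $A$ gives a faithful trace on $C\otimes A$, so
Proposition \ref{prop:rigid} applies.
\end{proof}

The algebra $D$ is obtained by encoding $\Sigma$ in an ideal lattice, so
that commutation with $\Sigma$ becomes automatic. We define full
projections $p_0,p_1,\dots$ in $D_0\otimes\cK$, and let $B_v$ be the
corner of $p_v$. Assign to each $w\geq2$ a \emph{type} $(v,\sigma)$,
with $1\leq v<w$ and $\sigma\in\Sigma$, in such a way that every pair in
$\{1,2,\dots\}\times\Sigma$ occurs infinitely often. Put $p_0=p_1=1$,
and $p_w=p_v\oplus\sigma(1)$ if $w$ has type $(v,\sigma)$. Let
\[
D=\varinjlim\,(B_0\oplus\dots\oplus B_w),
\]
where, for $w$ of type $(v,\sigma)$, the connecting map is
\[
(d_0,\dots,d_{w-1})\mapsto(d_0,\dots,d_{w-1},d_v\oplus\sigma(d_0)).
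\]
This algebra is unital, separable and nuclear. The coordinates define
surjections $q_v\colon D\to B_v$, and thus maps
$q_v\colon\Cu_D(A)\to\Cu(D_0\otimes A)$. Say that $\eta\in\Cu_D(A)$ has
\emph{level} $l$ if it comes from $B_0\oplus\dots\oplus B_l$. It is then
the image of $(q_0\eta,\dots,q_l\eta)$, and
\begin{equation}\label{eq:level}
q_w\eta=q_v\eta+\sigma q_0\eta\qquad
\text{for every }w>l\text{ of type }(v,\sigma).
\end{equation}

\begin{proposition}\label{prop:limit}
For each morphism $\Theta\colon\Cu_D(A)\to\Cu_D(B)$, there is a
$\Sigma$-morphism $\Theta_0$ such that $q_v\Theta=\Theta_0q_v$ for all
$v$. The assignment $\Theta\mapsto\Theta_0$ is functorial and injective.
\end{proposition}

\begin{proof}
For an ideal $I$ of $D$, the ideal $I\otimes A$ is generated by
$I\otimes1$. So $\Theta$ takes $\Cu(I\otimes A)$ into
$\Cu(I\otimes B)$. Hence there are Cu-morphisms $\Theta_v$ with
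$q_v\Theta=\Theta_vq_v$, and $\Theta_0$ preserves the unit and the
ideals coming from $D_0$. We claim that
\[
\Theta_v\sigma=\sigma\Theta_0\qquad(v\geq1,\ \sigma\in\Sigma).
\]
Taking $\sigma=\id$ then gives $\Theta_v=\Theta_0$, and it follows that
$\Theta_0$ commutes with $\Sigma$.

Fix $v$ and $\sigma$. For $x\in\Cu(D_0\otimes A)$ and $i\in\{0,v\}$, let
$s_i(x)$ be the element of level $v$ whose coordinates $0,\dots,v$ are
zero, except for $x$ in position $i$. Given $x'\ll x$, choose $\eta$ of
finite level with $\Theta s_0(x')\leq\eta\leq\Theta s_0(x)$. Then
$q_v\eta=0$ and $\Theta_0x'\leq q_0\eta\leq\Theta_0x$. By
\eqref{eq:level}, for all large $w$ of type $(v,\sigma)$ we have
\[
\Theta_w\sigma x'\leq\sigma\Theta_0x,\qquad
\sigma\Theta_0x'\leq\Theta_w\sigma x.
\]
The same argument with $s_v$ shows that, given $y'\ll y$, for all large
$w$ of this type we have
\[
\Theta_wy'\leq\Theta_vy,\qquad\Theta_vy'\leq\Theta_wy.
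\]
So, if $x''\ll x'\ll x$ and $w$ is large and of type $(v,\sigma)$, then
\[
\Theta_v\sigma x''\leq\Theta_w\sigma x'\leq\sigma\Theta_0x,\qquad
\sigma\Theta_0x''\leq\Theta_w\sigma x'\leq\Theta_v\sigma x.
\]
Passing to the supremum over $x''$ proves the claim.

Functoriality is clear. Suppose that $\Theta_0=\Theta_0'$, and let
$x''\ll x'\ll x$ in $\Cu_D(A)$. Choose $\eta$ and $\eta'$, of a common
finite level, with $\Theta x''\leq\eta\leq\Theta x'$ and
$\Theta'x'\leq\eta'\leq\Theta'x$. Then
$q_v\eta\leq\Theta_0q_vx'\leq q_v\eta'$ for all $v$, so
$\eta\leq\eta'$. Thus $\Theta x\leq\Theta'x$, and equality holds by
symmetry.
\end{proof}

\section{A categorical approach}

Let $\mathcal C$ be the category whose objects are the semigroups
$\Cu_D(A)$, for $A$ unital, exact and stably finite, with the morphisms
defined in the Introduction. Propositions \ref{prop:limit} and
\ref{prop:total} give a functor $G$ from $\mathcal C$ to the category of
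total invariants such that
\[
G\circ\Cu_D=\KT.
\]
This proves part (i) of the theorem announced in the Introduction.

If $B$ is simple, a morphism $\Theta\colon\Cu_D(A)\to\Cu_D(B)$ is
faithful if and only if $G(\Theta)$ is. Indeed, the maps $q_v$ jointly
detect non-zero elements, so $\Theta$ is faithful when $\Theta_0$ is,
and $\Theta_0$ is faithful when $G(\Theta)$ is. If $G(\Theta)$ is not
faithful, then $\Theta_0$ annihilates $[1\otimes a]$ for some non-zero
$a\in A_+$, and so does $\Theta$. The two propositions therefore show
that $G$ is injective on faithful morphisms with simple codomain.

\begin{theorem}\label{thm:maps}
Let $A$ be unital, nuclear and stably finite, with the UCT. Let $B$ be
simple, unital, nuclear, finite and $\JS$-stable. Then
$\varphi\mapsto\Cu(\id_D\otimes\varphi)$ is a bijection from the
approximate unitary equivalence classes of unital embeddings $A\to B$
onto the faithful morphisms $\Cu_D(A)\to\Cu_D(B)$.
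\end{theorem}

\begin{proof}
Approximately unitarily equivalent maps induce the same morphism. The
composition of this assignment with $G$ is the bijection of Theorem
\ref{thm:class}, and $G$ is injective on faithful morphisms.
\end{proof}

\begin{theorem}\label{thm:equivalence}
If $A$ and $B$ are simple, unital, nuclear and stably finite, then $G$
is a bijection from the morphisms $\Cu_D(A)\to\Cu_D(B)$ onto the
morphisms $\KT(A)\to\KT(B)$. Hence, on this class, $G$ has a
quasi-inverse $F$, and
\[
F\circ\KT\simeq\Cu_D,\qquad G\circ\Cu_D=\KT.
\]
\end{theorem}

\begin{proof}
Since $A$ is simple, every morphism is faithful, and injectivity has
been shown.

Let $\psi$ be a unital $^*$-homomorphism between algebras of this class
that induces isomorphisms on $\K_*$ and on traces. By the five lemma,
$\KT(\psi)$ is an isomorphism. By the K\"unneth formula,
$\id_C\otimes\psi$ satisfies the hypotheses of Corollary \ref{cor:iso}.
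So $\psi$ induces an isomorphism on $\Cu(D_0\otimes\cdot)$ and, by
passing to the limit, on $\Cu_D$. Applying this to $A\to\JS\otimes A$
and $B\to\JS\otimes B$, we may assume that $A$ and $B$ are $\JS$-stable.

By \cite{Ell}, there is an algebra $A_0$ in the class, with the UCT,
such that $\mathrm{Ell}(A_0)\cong\mathrm{Ell}(A)$. The isomorphism of
$\K$-groups lifts to a $\KK$-class, so Theorem \ref{thm:class} gives a
unital embedding $\psi\colon A_0\to A$ as in the previous paragraph.
Given a morphism $m\colon\KT(A)\to\KT(B)$, the same theorem gives
$\varphi\colon A_0\to B$ with $\KT(\varphi)=m\circ\KT(\psi)$. Then $G$
takes $\Cu_D(\varphi)\circ\Cu_D(\psi)^{-1}$ to $m$.
\end{proof}

It remains to see that $D$ cannot be replaced by a commutative or a
simple algebra.

\begin{proposition}\label{prop:sharp}
There are a simple, unital, $\JS$-stable ASH algebra $A$ and a unital
endomorphism $\varphi$ of $A$ with $\KT(\varphi)\neq\id$, such that
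$\id\otimes\varphi$ induces the identity on $\Cu(D'\otimes A)$ whenever
$D'$ is commutative, or is simple, unital and nuclear.
\end{proposition}

\begin{proof}
Take $A$ with a unique trace, $\K_0(A)=\Z[1]$ and $\K_1(A)=\Z$. Then
$\Ka(A)\cong(\mathbb R/\Z)\oplus\Z$. Put $\beta(t,n)=(t+\frac n2,n)$.
Since $\K_1(A)$ is torsion free, $\zeta$ takes values in the first
summand, so $(\id,\beta,\id)$ is a morphism of total invariants. Let
$\varphi$ realize it. Then $\varphi$ is the identity in $\KK(A,A)$ and
on $\Cu(A)$.

By \cite[Theorem 1.1]{Tik}, an element of $\Cu(\CC_0(X,A))$ is
determined by its pointwise classes in $\Cu(A)$ and by classes in
$\V(\CC(K,A))$, for compact sets $K\subseteq X$. The latter are
determined by $\K_0$, because a projection is full over its clopen
support. So $\varphi$ fixes all these data. If $D'$ is simple, unital
and nuclear, then $D'\otimes A$ is simple and $\JS$-stable. It is either
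purely infinite, or has a Cuntz semigroup determined by $\K_0$ and
traces. In both cases $\varphi$ acts trivially.
\end{proof}

\begin{remark}
Simplicity and finiteness cannot be omitted from Theorem
\ref{thm:equivalence}. The algebra $\CC([0,1],\JS)$ has the total
invariant of a simple algebra, but $\Cu_D$ detects its ideals. If $B$ is
simple, nuclear and purely infinite, then $\Cu_D(B)$ is just the ideal
lattice of $D$. For non-simple codomains we have proved only the
recovery of the total invariant. We do not know whether $\Cu_D$
classifies maps into such algebras, nor whether $D$ can be chosen of
type I.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AL} Q. An and Z. Liu, \emph{A total Cuntz semigroup for
C$^*$-algebras of stable rank one}, arXiv:2201.10763.

\bibitem{ADPS} R. Antoine, M. Dadarlat, F. Perera and L. Santiago,
\emph{Recovering the Elliott invariant from the Cuntz semigroup}, Trans.
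Amer. Math. Soc. \textbf{366} (2014); arXiv:1109.5803.

\bibitem{BC} N. P. Brown and A. Ciuperca, \emph{Isomorphism of Hilbert
modules over stably finite C$^*$-algebras}, J. Funct. Anal. \textbf{257}
(2009).

\bibitem{BPT} N. P. Brown, F. Perera and A. S. Toms, \emph{The Cuntz
semigroup, the Elliott conjecture, and dimension functions on
C$^*$-algebras}, J. Reine Angew. Math. \textbf{621} (2008).

\bibitem{Can} L. Cantier, \emph{A unitary Cuntz semigroup for
C$^*$-algebras of stable rank one}, arXiv:2012.04338.

\bibitem{CGSTW} J. R. Carri\'on, J. Gabe, C. Schafhauser, A. Tikuisis
and S. White, \emph{Classifying $^*$-homomorphisms I: Unital simple
nuclear C$^*$-algebras}, arXiv:2307.06480.

\bibitem{CRS} A. Ciuperca, L. Robert and L. Santiago, \emph{The Cuntz
semigroup of ideals and quotients and a generalized Kasparov
stabilization theorem}, J. Operator Theory \textbf{64} (2010).

\bibitem{CEI} K. T. Coward, G. A. Elliott and C. Ivanescu, \emph{The
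Cuntz semigroup as an invariant for C$^*$-algebras}, J. Reine Angew.
Math. \textbf{623} (2008).

\bibitem{DL} M. Dadarlat and T. A. Loring, \emph{A universal
multicoefficient theorem for the Kasparov groups}, Duke Math. J.
\textbf{84} (1996).

\bibitem{Ell} G. A. Elliott, \emph{An invariant for simple
C$^*$-algebras}, Canadian Mathematical Society 1945--1995, Vol. 3,
Ottawa, 1996.

\bibitem{ERS} G. A. Elliott, L. Robert and L. Santiago, \emph{The cone
of lower semicontinuous traces on a C$^*$-algebra}, Amer. J. Math.
\textbf{133} (2011).

\bibitem{GLN} G. Gong, H. Lin and Z. Niu, \emph{Homomorphisms into
simple $\JS$-stable C$^*$-algebras, II}, J. Noncommut. Geom. \textbf{17}
(2023).

\bibitem{HMS} P. M. Hajac, R. Matthes and W. Szyma\'nski,
\emph{Noncommutative index theory for mirror quantum spheres}, C. R.
Math. Acad. Sci. Paris \textbf{343} (2006).

\bibitem{Jiang} X. Jiang, \emph{Nonstable K-theory for $\JS$-stable
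C$^*$-algebras}, arXiv:math/9707228.

\bibitem{NT} K. E. Nielsen and K. Thomsen, \emph{Limits of circle
algebras}, Exposition. Math. \textbf{14} (1996).

\bibitem{Ped} G. K. Pedersen, \emph{C$^*$-algebras and their
automorphism groups}, Academic Press, 1979.

\bibitem{Rob} L. Robert, \emph{Classification of inductive limits of
1-dimensional NCCW complexes}, Adv. Math. \textbf{231} (2012).

\bibitem{Ror} M. R{\o}rdam, \emph{The stable and the real rank of
$\JS$-absorbing C$^*$-algebras}, Internat. J. Math. \textbf{15} (2004).

\bibitem{RW} M. R{\o}rdam and W. Winter, \emph{The Jiang--Su algebra
revisited}, J. Reine Angew. Math. \textbf{642} (2010).

\bibitem{Tik} A. Tikuisis, \emph{The Cuntz semigroup of continuous
functions into certain simple C$^*$-algebras}, Internat. J. Math.
\textbf{22} (2011); arXiv:1007.2927.

\bibitem{TW} A. S. Toms and W. Winter, \emph{Strongly self-absorbing
C$^*$-algebras}, Trans. Amer. Math. Soc. \textbf{359} (2007).

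\end{thebibliography}

\end{document}
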